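# Spin$^c$ quantization commutes with reduction in equivariant K-homology

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Localized classes. 3. Reduction by a torus. 4. Multiplicities and reduced spaces. 5. Non compact groups. 6. Examples.

## 1. Introduction

Let a compact connected Lie group $K$ act on a compact Spin$^c$ manifold $M$. Paradan and Vergne [PV] proved that each multiplicity in the equivariant index of the Dirac operator of $M$ is the index of a Dirac operator on a reduced space. When this space is singular, they replace it by the reduction at a nearby regular value. Their theorem is an equality of integers, or of representations of a compact group commuting with $K$.

We show that the equality already holds between the K-homology classes of the two operators, on the orbit space $M/K$. In this form it needs neither compactness of $M$ nor properness of the moment map, and it is equivariant under groups which only normalize $K$.

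**Theorem 1.1.** *Let a Lie group $G$ act properly on an oriented even dimensional manifold $M$ with an equivariant Spin$^c$ bundle $\mathcal S$. Let $K$ be a compact connected normal subgroup of $G$, and let $\pi_\lambda$ be an irreducible representation of $K$. Then*
$$\mathcal Q_\lambda(M)=\iota_*\,\mathrm Q^{\rm spin}(M_\lambda)\qquad\text{in }K_0^{G_\lambda}(M/K).$$

Here $\mathcal Q_\lambda(M)$ is the class of the Dirac operator on the multiplicity space of $\pi_\lambda$, and $\iota:M_\lambda\to M/K$ is the inclusion of the reduced space. We define these terms in Section 1.1.

Singular reduced spaces require a new construction. There may be no invariant direction in which to move the level, and the nearby reduced spaces can all be empty while the multiplicity space has non zero equivariant index (Section 6.1). We construct a desingularization that is always equivariant.

The same method decides the conjecture of Hochs and Landsman [HL, Conjecture 1.1]. We write $\mathrm{ind}^G$ for the assembly map followed by the trivial representation of $C^*G$.

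**Theorem 1.2.** *Let a unimodular Lie group $G$ act properly and cocompactly on a symplectic manifold $M$ with an equivariant prequantum line bundle $L$. Assume that $0$ is a regular value of the moment map $\Phi_L$, and let $M_0=\Phi_L^{-1}(0)/G$. If $M_0$ is not empty, then the identity component $G^0$ is compact, and*
$$\mathrm{ind}^G(D^L_M)=\mathrm{index}(D^{L_0}_{M_0}).$$
*If $M_0$ is empty, this equality holds when $G^0$ is compact, but it is false in general.*

Let us describe earlier work. For compact Hamiltonian manifolds, the conjecture of Guillemin and Sternberg was proved in [Me, MS], and again analytically in [TZ]. Zhang [Zh] treated symplectic families. Hochs and Song [HS1] extended the theorem of [PV] to non compact manifolds, for $K$ connected and a proper moment map. Hochs and Mathai [HM] transferred it to almost connected groups through Abels' slice theorem. For general unimodular groups, they computed the invariant index after twisting by a large power of the determinant line bundle. An exact formula for reductive groups is given in [HS2]. Song [So] and Rodsphon [Ro] use KK-theory to prove localization formulas, and their conclusions on reduction concern multiplicities.

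Hochs and Landsman proved their conjecture for groups with a discrete cocompact normal subgroup. Mathai and Zhang [MZ] proved it for large powers of $L$, and for $L$ itself when $\mathfrak g$ has an invariant inner product.

### 1.1 Description of the results

Let $G,K,M,\mathcal S$ be as in Theorem 1.1. A $G$-invariant connection on $\det(\mathcal S)$ defines a $G$-equivariant moment map $\Phi:M\to\mathfrak k^*$ by $\mathcal L(X)-\nabla_{X_M}=2i\langle\Phi,X\rangle$.

Choose a maximal torus $T\subset K$ and positive roots, with half sum $\rho$. Let $\nu$ be the highest weight of $\pi_\lambda$, so that $\lambda=\nu+\rho$. The stabilizer $G_\lambda$ of $\lambda\in\mathfrak k^*$ preserves $T$, the positive roots and $\nu$. We have $G_\lambda\cap K=T$, and $G_\lambda/T$ is the stabilizer of $\pi_\lambda$ in $G/K$.

The highest weight vectors of weight $\nu$ in $L^2(M,\mathcal S)$ form a space preserved by $C_0(M/K)$, by $G_\lambda$ and by the Dirac operator. This defines $\mathcal Q_\lambda(M)\in K_0^{G_\lambda}(M/K)$.

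Let $I$ be a set of simple roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle=1$. Let $H_I$ be the corresponding Levi subgroup and $\rho_I$ the half sum of its positive roots. The element $\mu_I=\lambda-\rho_I$ is dominant, with stabilizer $H_I$. The orbits $K\mu_I$ are the *ancestors* of $K\lambda$ in the language of [PV].

We use the slices of [PV, §3.3]. If $\mu\in\mathfrak k^*$ has stabilizer $H$, let $C$ be the component of $\{\xi\in\mathfrak h^*:K_\xi\subset H\}$ containing $\mu$. The *slice* $\Phi^{-1}(C)$ is an $H$-invariant submanifold, and $K\times_H\Phi^{-1}(C)$ is open in $M$. Let $Y_I$ be the union of the components of the slice at $\mu_I$ on which $[H_I,H_I]$ acts trivially. We put
$$Y=\bigsqcup_I Y_I,\qquad Z=\bigsqcup_I\,Y_I\cap\Phi^{-1}(\mu_I),\qquad M_\lambda=Z/T\subset M/K .$$
The group $G_\lambda$ acts on these spaces, and it may permute the sets $I$.

Suppose that $M$ is connected, with generic stabilizer $\mathfrak k_M$. Then $Y_I$ is the whole slice if $[\mathfrak k_M,\mathfrak k_M]$ is conjugate to $[\mathfrak h_I,\mathfrak h_I]$, and is empty otherwise. So $M_\lambda$ is the union of the reduced spaces used in [PV].

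The class $\mathrm Q^{\rm spin}(M_\lambda)\in K_0^{G_\lambda}(M_\lambda)$ is defined from the action near $Z$ in $Y$. It has the following geometric description.

**Theorem 1.3.** *If the reduction is regular, $\mathrm Q^{\rm spin}(M_\lambda)$ is the class of the Dirac operator of the orbifold $M_\lambda$.*

*In general, let $V$ be a closed invariant neighborhood of $M_\lambda$ in $M/K$. There are a Spin$^c$ orbifold $\widetilde M_\lambda$ with an action of $G_\lambda$, and a proper equivariant map $p:\widetilde M_\lambda\to V$, such that*
$$\mathrm Q^{\rm spin}(M_\lambda)=p_*[\widetilde M_\lambda]\qquad\text{in }K_0^{G_\lambda}(V).$$
*The orbifold $\widetilde M_\lambda$ is a regular reduction of a bundle of flag manifolds over a neighborhood of $Z$ in $Y$.*

When $G=K$ and $M$ is compact, the reduction at a nearby regular value is one possible choice of $\widetilde M_\lambda$. Pushing forward to a point then gives the main theorem of [PV]. We state two further consequences.

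**Corollary 1.4.** *Let $G$ be any compact Lie group, let $K=G^0$, and let $M$ be compact. Let $\pi$ be an irreducible representation of $G$ containing $\pi_\lambda$, and let $\pi^\lambda$ be its space of highest weight vectors of weight $\nu$. The multiplicity of $\pi$ in the $G$-index of $M$ equals the multiplicity of $\pi^\lambda$ in the $G_\lambda$-index of $\widetilde M_\lambda$.*

**Corollary 1.5.** *Assume that $M/G$ is compact, and let $\Gamma=G/K$. The map $K_0(C^*G)\to K_0(C^*\Gamma)$ sends the $G$-index of $M$ to the $\Gamma$-index of $\widetilde M_\rho$.*

Odd dimensional manifolds are covered by passing to $M\times\mathbb R$. For groups with non compact identity component, Theorem 5.4 gives an exact formula for the invariant index, under a spin hypothesis like that of [HM, HS2]. That formula uses the reduced spaces of a slice. We do not claim one in terms of coadjoint orbits of $G$.

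### 1.2 Strategy

We deform the Dirac operator by a Kirwan vector field, following [TZ, Br]. We use the deformation to define an asymptotic morphism in the sense of Connes and Higson. Only estimates on compact sets are then needed, and the class lives on the set where the estimate fails.

Kostant's theorem lets us work with the torus $T$. The estimate is governed by the function $d$ of [PV], whose analytic role was found in [HS1]. We also use the "magical inequality" of [PV], and we include the short proof of the case we need. Families of inner products on the Lie algebra are used as in [MZ, HM].

The desingularization rests on one observation: near the reduced space, $d$ is positive on every element of a stabilizer that acts non trivially. The moment map can therefore be replaced there by an arbitrary equivariant map.

### 1.3 Outline of the article

- Section 2 constructs the localized classes and proves the estimate.
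- Section 3 defines and desingularizes the reduced class.
- Section 4 proves Theorems 1.1 and 1.3 and their corollaries.
- Section 5 proves the positive part of Theorem 1.2 and treats general Lie groups.
- Section 6 gives two examples, one of which completes Theorem 1.2.

**Notations**

- Groups and manifolds are second countable. Tensor products are graded.
- $K_0^B(X)$ is the equivariant E-theory group $E_B(C_0(X),\mathbb C)$, in the graded picture of [HK]. For proper $X$ it is Kasparov's K-homology [KS, Appendix].
- $X_N(x)=\frac{d}{dt}\big|_{0}e^{-tX}x$, and Clifford multiplication satisfies $c(v)^2=-|v|^2$. The spinor module of a Hermitian space $W$ is $\bigwedge W$.
- If $X$ acts on a Euclidean space $V$ by a skew endomorphism, $\mathrm{nTr}_V|X|$ is half the trace of its absolute value.
- Averaging against a cut-off function gives equivariant families of inner products on any representation, parameterized by a proper manifold. They can be taken constant along the orbits of a compact normal subgroup. We write $\xi^\sharp$ for the vector dual to $\xi$ in such a family.

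## 2. Localized classes

In Sections 2 and 3, $B$ is a Lie group, $T$ is a normal torus in $B$, and $\nu$ is a weight of $T$ fixed by $B$. Manifolds are proper $B$-manifolds with complete invariant metrics. All bundles, maps and operators are equivariant. We write $L^2(N,E)_\nu$ for the space of sections of weight $\nu$.

### 2.1 Concentrating families

Let $X$ be $N/T$, or an orbit space onto which $N/T$ maps properly. Consider a path $(\mathcal D_t)_{t\ge1}$ of odd self-adjoint operators on $L^2(N,E)_\nu$, and put
$$R_t=(t^{-1/4}\mathcal D_t+i)^{-1}.$$
We call the path a *family over $X$* if, for each smooth compactly supported function $a$ on $X$:

- $[\mathcal D_t,a]$ is bounded uniformly in $t$;
- $aR_t$ is compact and norm continuous in $t$.

Then $u\otimes a\mapsto u(t^{-1/4}\mathcal D_t)\,a$, for $u\in C_0(\mathbb R)$, is an equivariant asymptotic morphism. It defines a class in $K_0^B(X)$, which for a constant path is the usual class of the operator.

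We apply this to symmetric first order operators with bounded symbols, elliptic transversally to the $T$-orbits, whose coefficients depend smoothly on $t$. They are essentially self-adjoint. For bounded $t$, the operators $aR_t$ send the unit ball into a fixed compact set by Rellich's lemma, and $R_t^*$ is strongly continuous. This gives the second condition. The same argument applies with an extra parameter in $[0,1]$, which gives a homotopy.

The family is *concentrated* on a closed invariant set $Z\subset X$ if $\|aR_t\|\to0$ for all $a$ supported outside $Z$. The asymptotic morphism then factors through $C_0(Z)$. We obtain a class in $K_0^B(Z)$, invariant under uniformly concentrated homotopies.

**Lemma 2.1.** *(i) Suppose that for each compact set in $X\setminus Z$ there is $c>0$ with $\|\mathcal D_ts\|^2\ge ct\|s\|^2$ for large $t$ and all $s$ supported over that set. Then the family is concentrated on $Z$.*

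*(ii) Let two families be concentrated on $Z$, and suppose that their manifolds and bundles agree over a neighborhood of $Z$. If $\|t^{-1/4}(\mathcal D_t-\mathcal D'_t)\,bR'_t\|\to0$ for all $b$ supported in this neighborhood, the two classes are equal.*

**Proof.** (i) For large $t$ and all $\xi$,
$$c^{1/2}t^{1/4}\|aR_t\xi\|\le\|t^{-1/4}\mathcal D_t\,aR_t\xi\|\le\big(\|a\|+t^{-1/4}\|[\mathcal D_t,a]\|\big)\|\xi\|.$$

(ii) The hypothesis gives $(t^{-1/4}\mathcal D_t+i)\,bR'_t=b+o(1)$, hence $bR'_t-R_tb\to0$. The resolvent generates $C_0(\mathbb R)$, and the functions $b$ restrict to a dense subset of $C_0(Z)$. So the two morphisms are asymptotic to each other. $\square$

In particular, a class depends only on the data near $Z$, and terms that are bounded on compact sets uniformly in $t$ can be dropped.

We will use two model fibres.

- The first is a flag manifold of a compact connected group, with its Dolbeault–Dirac operator $Q$.
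- The second is a Euclidean space $W$, with $Q_\tau=(d+\tau w\wedge)+(d+\tau w\wedge)^*$ acting on forms. Here $Q_\tau^2=\Delta+\tau^2|w|^2+O(\tau)$, and the spectral gap of $Q_\tau$ is of order $\tau^{1/2}$. If $W$ is Hermitian, the forms are $\bigwedge W\otimes\bigwedge W^*$. Clifford multiplication then acts on the first factor, and the potential is $\tau(\iota_w+\iota_w^*)$ on the second.

In both cases the kernel is an even line on which the structure group acts trivially. It consists of the constants, or of the multiples of a Gaussian.

Consider a bundle with such a fibre, with compact structure group and an invariant connection. As in [AS], a family $\mathcal D_t$ on the base has a horizontal lift $\mathcal D_t^h$ which anticommutes with the vertical operator. Form
$$\mathcal D_t^h+tQ,\qquad\text{or}\qquad \mathcal D^h_t+Q_\tau\ \text{ with }\tau=\tau(t)\ge t. \tag{2.1}$$
This operator is $\mathcal D_t$ on the kernel of the vertical operator, and has absolute value at least $ct^{1/2}$ on the complement. Hence *the families (2.1) have the same concentration and the same class as $\mathcal D_t$*. In the second case the Gaussians vary continuously and shrink to the zero section, so functions on the total space act asymptotically through their restrictions.

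### 2.2 The estimate

Let $E$ be a graded Clifford bundle on $N$, with Dirac operator $D$. Let $\psi$ be an odd self-adjoint endomorphism of $E$ anticommuting with Clifford multiplication. Let $\beta:N\to\mathfrak t$ be an equivariant map, and put $\kappa(x)=\beta(x)_N(x)$. We study
$$\mathcal D_t=D+t^\theta\psi-it\,c(\kappa),\qquad\theta=3/4 .$$

An element $X\in\mathfrak t_x$ acts on $E_x$ by $\sigma(X)+i\,\mathrm m(X)$. Here $\sigma(X)$ is the spin lift of its action on $T_xN$, and $\mathrm m(X)$ is self-adjoint and commutes with Clifford multiplication. For a Spin$^c$ bundle, $\mathrm m(X)=\langle\Phi(x),X\rangle$. We define
$$d(x,X)=\min\operatorname{spec}\mathrm m(X)-\langle\nu,X\rangle+\tfrac12\mathrm{nTr}_{T_xN}|X|.$$
A point $x$ is *critical* if $\psi(x)$ is not invertible and $\kappa(x)=0$. It is *essential* if, in addition, $d(x,\beta(x))\le0$.

**Proposition 2.2.** *Let $Z$ be a closed invariant set containing the essential points. Then $\mathcal D_t$ is concentrated on $Z/T$. If $Z$ contains all critical points, this holds for every $\theta\in[3/4,7/4]$. Both statements are uniform along smooth homotopies of the data that satisfy the hypothesis.*

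**Proof.** Put $\mu^E(X)=\mathcal L(X)-\nabla_{X_N}$. On sections of weight $\nu$, we have $\nabla_\kappa=i\langle\nu,\beta\rangle-\mu^E(\beta)$. For such a section supported in a fixed compact set, the Lichnerowicz formula gives
$$\|\mathcal D_ts\|^2=\|\nabla s\|^2+\big\langle\big(t^2|\kappa|^2+t^{2\theta}\psi^2+tF+O(t^\theta)\big)s,s\big\rangle, \tag{2.2}$$
where
$$F=-i\sum_j c(e_j)c(\nabla_{e_j}\kappa)-2i\mu^E(\beta)-2\langle\nu,\beta\rangle .$$
The right side of (2.2) makes sense for all sections. Localizing it by a finite partition of unity $\sum\chi_j^2=1$ costs only $O(1)\|s\|^2$. So it suffices to bound it below by $ct\|s\|^2$ near each point $x\notin Z$.

If $x$ is not critical, one of the terms $t^2|\kappa|^2$ and $t^{2\theta}\psi^2$ dominates, for every $\theta\in[3/4,7/4]$.

Let $x$ be critical, with $X=\beta(x)$ and $d(x,X)>0$, and let $\theta=3/4$. Write $b$ for the action of $X$ on $T_xN$. At $x$ we have $\nabla\kappa=-b+A$, where $Av=(d\beta(v))_N(x)$. Since $\beta$ is $T$-invariant, $Ab=0$. Since $T$ is abelian, $bA=0$. As $b$ is skew, $-b$ and $A$ are orthogonal diagonal blocks of $\nabla\kappa$, so
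$$\operatorname{Tr}|\nabla\kappa|=2\,\mathrm{nTr}_{T_xN}|X|+\operatorname{Tr}|A|.$$
Using $\sigma(X)=\frac14\sum c(e_j)c(be_j)$, we find
$$F(x)=2i\sigma(X)+2\,\mathrm m(X)-2\langle\nu,X\rangle-i\sum_jc(e_j)c(Ae_j).$$
The first term has norm $\mathrm{nTr}_{T_xN}|X|$, and the last has norm at most $\operatorname{Tr}|A|$. Therefore
$$F(x)+\operatorname{Tr}|\nabla\kappa(x)|\ge2d(x,X)>0. \tag{2.3}$$

Choose near $x$ a field of orthogonal maps $O$ with $O\nabla\kappa=|\nabla\kappa|$ at $x$. Put $v=O\kappa$, so that $\operatorname{div}v(x)=\operatorname{Tr}|\nabla\kappa(x)|$. For $s$ supported near $x$,
$$t\int(\operatorname{div}v)|s|^2=-2t\operatorname{Re}\langle\nabla_vs,s\rangle\le\|\nabla s\|^2+t^2\big\||\kappa|s\big\|^2 .$$
Together with (2.3), this gives the required bound, because $t^{3/4}=o(t)$. All the inequalities used are open conditions on the data, which gives uniformity. Lemma 2.1(i) completes the proof. $\square$

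We denote the resulting class by
$$[N,E,\psi,\beta]\in K_0^B(Z/T).$$
It depends only on the data near $Z$. It does not depend on the metrics, by homotopy. Scaling $\psi$ and $\beta$ to zero shows that its image in $K_0^B(N/T)$ is the class of $D$ on $L^2(N,E)_\nu$.

### 2.3 Integration along the fibres

**Proposition 2.3.** *Let $(Y,E,0,\beta)$ be as above, and let $Z$ contain the zeros of its vector field $\kappa$.*

*(i) If $p:N\to Y$ is a bundle of flag manifolds with vertical tangent bundle $T^v$, then*
$$p_*\big[N,\,p^*E\otimes\textstyle\bigwedge T^v,\,0,\,\beta\circ p\big]=[Y,E,0,\beta]\quad\text{in }K_0^B(Z/T).$$

*(ii) If $p:W\to Y$ is a Hermitian vector bundle, then*
$$\big[W,\,p^*(E\otimes\textstyle\bigwedge W\otimes\bigwedge W^*),\,\iota_w+\iota_w^*,\,\beta\circ p\big]=[Y,E,0,\beta]\quad\text{in }K_0^B(Z/T).$$

**Proof.** Split the vector field on the total space as $\kappa^h+\kappa^v$. Let $\mathcal D_t^h=D^h-itc(\kappa^h)$ be the lift of the family on $Y$.

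(i) For $r\in[0,1]$, consider the family over $Y/T$
$$\mathcal D_t^h+t^rQ-it^{1-r}c(\kappa^v).$$
For $r=0$ it represents the left side. In its square, the first order terms that couple the derivatives to the potential add up to $2it\nabla_{\kappa^h+\kappa^v}$. On sections of weight $\nu$, this is an endomorphism of size $O(t)$. So the square is at least $t^2|\kappa^h|^2-O(t)$ over each compact set, and the homotopy is concentrated on $Z/T$. For $r=1$ the last term is locally bounded. We drop it and obtain (2.1).

(ii) All critical points lie in $Z$. By Proposition 2.2 we may replace $t^{3/4}$ by $\tau=t^{7/4}$. We compare the resulting family with $\mathcal D_t'=\mathcal D_t^h+Q_\tau$. On a compact set the difference is $-itc(\kappa^v)+O(1)$, and $|\kappa^v|\le C|w|$. Moreover
$$\tau\big\||w|s\big\|\le\|Q_\tau s\|+C\tau^{1/2}\|s\|\le\|\mathcal D_t's\|+C\tau^{1/2}\|s\|.$$
Hence $\||w|R_t'\|=O(\tau^{-1/2})$. The norm in Lemma 2.1(ii) is thus $O(t^{-1/4}\,t\,t^{-7/8})=O(t^{-1/8})$, and we conclude by (2.1). $\square$

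## 3. Reduction by a torus

Let $Y$ carry a Spin$^c$ bundle $\mathcal S$, with moment map $\Phi_Y:Y\to\mathfrak t^*$. Put $\phi=\Phi_Y-\nu$ and $Z=\phi^{-1}(0)$. On each component of $Y$, let $\mathfrak t_Y$ be the subalgebra acting trivially, and let $\mathfrak a=\mathfrak t/\mathfrak t_Y$. We regard $\mathfrak a$ as a $B$-equivariant bundle on $Y$, and we fix an equivariant family of inner products on $\mathfrak t$.

### 3.1 The reduced class

**Lemma 3.1.** *There is an invariant neighborhood $\mathcal U$ of $Z$ such that $\phi(y)$ vanishes on $\mathfrak t_y$ for all $y\in\mathcal U$.*

**Proof.** By the slice theorem, a point $y$ close to $z\in Z$ is joined to the orbit $Tz$ by a path fixed by $\mathfrak t_y$. The function $\langle\phi,X\rangle$ is locally constant on the zero set of $X_Y$. So the $B$-invariant set of points with the stated property contains $Z$ in its interior. $\square$

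On $\mathcal U$, the map $\phi$ takes values in $\mathfrak a^*$. The vector field of $\phi^\sharp$ vanishes exactly on $Z$, since $\phi^\sharp(y)\in\mathfrak t_y$ forces $|\phi(y)|^2=0$.

**Definition 3.2.** We put $\mathrm Q^{\rm spin}(Z/T)=[\mathcal U,\mathcal S,0,\phi^\sharp]\in K_0^B(Z/T)$.

By homotopy, this class does not depend on the inner products.

Call an equivariant map $\Psi:N\to\mathfrak a^*$ *regular* if, along $P=\Psi^{-1}(0)$, it is a submersion and $\mathfrak a$ acts locally freely. If $N$ is Spin$^c$, then $P/T$ is a Spin$^c$ orbifold, as in [PV, §5.1]. Indeed,
$$TN|_P=T(P/T)\oplus\mathfrak a_{\mathbb C},$$
where the real part of $\mathfrak a_{\mathbb C}$ is identified with the normal bundle by $d\Psi$, and $iX$ is identified with $X_N$. The spinor bundle $\mathcal S_0$ is defined by $\mathcal S|_P=\mathcal S_0\otimes\bigwedge\mathfrak a_{\mathbb C}$. We write $[P/T]$ for the class of the Dirac operator on the sections of $\mathcal S_0$ of weight $\nu$.

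**Lemma 3.3.** *If $\Psi$ is regular and $N$ is a small enough neighborhood of $P$, then $[N,\mathcal S,0,\Psi^\sharp]=[P/T]$ in $K_0^B(P/T)$.*

**Proof.** An invariant connection for the submersion $\Psi$ identifies a neighborhood of $P$ with a neighborhood of the zero section in $P\times\mathfrak a^*$, in such a way that $\Psi$ is the fibre coordinate $w$. We may pull back the inner products from $P$. We may also choose the metric so that the orbits are horizontal and isometric to $\mathfrak a$.

Then $\kappa=iw$, and $-ic(\kappa)=w\wedge+\iota_w$ on $\bigwedge\mathfrak a_{\mathbb C}$. Derivatives along the orbits have order zero on sections of weight $\nu$. So, up to locally bounded terms, $\mathcal D_t$ is the second family (2.1) with $\tau=t$, built on the Dirac operator of $P/T$. $\square$

If $0$ is a regular value of $\phi:\mathcal U\to\mathfrak a^*$, then $\phi$ is regular, because $d\langle\phi,X\rangle$ vanishes wherever $X_Y$ does. In that case $\mathrm Q^{\rm spin}(Z/T)=[Z/T]$.

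### 3.2 Equivariant desingularization

Let $V\subset\mathcal U$ be a closed invariant neighborhood of $Z$.

**Definition 3.4.** A *desingularization over $V$* consists of:

- a bundle of flag manifolds $p:\widetilde{\mathcal U}\to\mathcal U$, with the Spin$^c$ bundle $\widetilde{\mathcal S}=p^*\mathcal S\otimes\bigwedge T^v$;
- a regular map $\Psi:\widetilde{\mathcal U}\to\mathfrak a^*$ such that $|\Psi-\phi\circ p|<|\phi\circ p|$ outside $p^{-1}(V)$.

The fibre may be a point. The shift $\Psi=\phi-\epsilon$ of [PV] is the basic example, when a small generic invariant $\epsilon$ exists.

**Theorem 3.5.** *Desingularizations exist over every $V$. For each of them, with $P=\Psi^{-1}(0)$,*
$$\mathrm Q^{\rm spin}(Z/T)=p_*[P/T]\quad\text{in }K_0^B(V/T).$$

**Proof.** *The equality.* By Proposition 2.3(i), the left side is $p_*[\widetilde{\mathcal U},\widetilde{\mathcal S},0,(\phi\circ p)^\sharp]$. Put $\Psi_r=(1-r)\phi\circ p+r\Psi$.

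Suppose that $X=\Psi_r(\tilde y)^\sharp$ is non zero and fixes $\tilde y$. Then $X$ fixes $y=p(\tilde y)$. It is orthogonal to $\mathfrak t_Y$, so it acts non trivially on $T_yY$. Let $v_k$ be its weights on $T^v_{\tilde y}$. By Lemma 3.1, $\langle\phi(y),X\rangle=0$, and so
$$d(\tilde y,X)=\tfrac12\mathrm{nTr}_{T_yY}|X|+\tfrac12\sum_k(v_k+|v_k|)>0 .$$
Thus the essential points of the homotopy are zeros of the maps $\Psi_r$. They lie in $p^{-1}(V)$. At $r=1$ we apply Lemma 3.3.

*Existence: making the action locally free.* Let $\mathcal U_1\to\mathcal U$ be the bundle of complete flags in $T\mathcal U\otimes\mathbb C$. Choose invariant connections on its tautological line bundles $L_j$, and let $\phi_j$ be their moment maps. These take values in $\mathfrak a^*$. Choose real numbers $\epsilon_j$ that are linearly independent over $\mathbb Q$, and put
$$\Psi_1=\phi+h_1\sum_j\epsilon_j\phi_j .$$
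Here $h_1$ is a positive invariant function on $\mathcal U$, so small that $|\Psi_1-\phi|<\frac12|\phi|$ outside $V$.

Let $\Psi_1$ vanish at a flag $f$ over $y$. On $\mathfrak t_f$, the form $\phi(y)$ is zero, and $\phi_j(f)$ is the weight of $L_j$. Evaluating $\sum\epsilon_j\phi_j(f)=0$ on the integral lattice of $\mathfrak t_f$ shows that all these weights vanish. So $\mathfrak t_f$ acts trivially on $T_yY$, and $\mathfrak t_f=\mathfrak t_Y$. Thus $\mathfrak a$ acts locally freely along $\Psi_1^{-1}(0)$.

*Existence: transversality.* Let $k$ be the rank of $\mathfrak a^*$. The Euclidean bundle $\mathfrak a^*\oplus\mathfrak a^*\oplus\mathbb R$ has a canonical orientation. Let $\mathcal U_2\to\mathcal U$ be the bundle of pairs $(v,J)$, where $v$ is a unit vector of this bundle and $J$ is a positive orthogonal complex structure on $v^\perp$. Its fibre is the flag manifold $SO(2k+1)/U(k)$.

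Let $\xi\in\mathfrak a^*$ be the first component of $v$. Along the fibres, $d\xi$ is onto where $|\xi|<1$, and has image $\xi^\perp$ where $|\xi|=1$. We take
$$\widetilde{\mathcal U}=\mathcal U_1\times_{\mathcal U}\mathcal U_2,\qquad\Psi=\Psi_1-h_2\,\xi .$$
Choose the positive invariant function $h_2$ on $\mathcal U$ so small that $h_2<\frac12|\phi|$ outside $V$, and that $\mathfrak a$ acts locally freely on $\{|\Psi_1|\le h_2\}$. By Sard's theorem, after multiplying $h_2$ by a constant less than $1$, we may assume that $1$ is a regular value of $|\Psi_1|/h_2$.

At a zero of $\Psi$ with $|\xi|<1$, the differential of $\Psi$ is onto. At a zero with $|\xi|=1$, its image contains $\xi^\perp$. Since $|\xi|$ is maximal there, the component of $d(\Psi/h_2)$ along $\xi$ is $d(|\Psi_1|/h_2)\neq0$. So $\Psi$ is regular. $\square$

## 4. Multiplicities and reduced spaces

We return to Section 1.1 and take $B=G_\lambda$. On $\mathfrak k$ we use minus the Killing form on $[\mathfrak k,\mathfrak k]$ and an equivariant family of inner products on the center. Let $\mathfrak n$ be the sum of the positive root spaces. We identify $\mathfrak n$ with $\mathfrak q=\mathfrak t^\perp\subset\mathfrak k$, and we write $\Phi=\Phi_{\mathfrak t}+\Phi_{\mathfrak q}$.

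### 4.1 Passing to the maximal torus

Let $E=\mathcal S\otimes\bigwedge\mathfrak n^*$, and let $q:M/T\to M/K$ be the projection.

**Lemma 4.1.** *We have $\mathcal Q_\lambda(M)=q_*[M,E,0,0]$.*

**Proof.** Let $\partial$ be the differential of $\mathfrak n$-cohomology on $L^2(M,\mathcal S)\otimes\bigwedge\mathfrak n^*$. By Kostant's theorem [Ko], the $j$-th cohomology of $\pi_{\lambda'}$ has the weights $w\lambda'-\rho$, where $w$ has length $j$. So in the dominant weight $\nu$, the kernel of $\partial+\partial^*$ is the space of highest weight vectors, in degree $0$. This kernel carries $\mathcal Q_\lambda(M)$.

On its complement, the sign $\mathsf F$ of $\partial+\partial^*$ is an odd $B$-invariant involution. It commutes with $C_0(M/K)$ and anticommutes with $D$. The homotopy $D+rt\mathsf F$, $r\in[0,1]$, ends at a family whose resolvents tend to zero. So the complement contributes nothing. $\square$

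We deform by
$$\psi=\iota_{\Phi_{\mathfrak q}}+\iota_{\Phi_{\mathfrak q}}^*,\qquad\beta=(\Phi_{\mathfrak t}-\lambda)^\sharp .$$
The least weight of $X\in\mathfrak t$ on $\bigwedge\mathfrak n^*$ is $-\langle\rho,X\rangle-\frac12\mathrm{nTr}_{\mathfrak k}|X|$. Therefore
$$d(x,X)=\langle\Phi(x)-\lambda,X\rangle+\tfrac12\mathrm{nTr}_{T_xM}|X|-\tfrac12\mathrm{nTr}_{\mathfrak k}|X|. \tag{4.1}$$

### 4.2 The essential points

**Proposition 4.2.** *Every essential point lies in the closed set $Z=\bigsqcup_I Y_I\cap\Phi^{-1}(\mu_I)$.*

**Proof.** Let $x$ be critical. Then $\mu=\Phi(x)$ lies in $\mathfrak t^*$, and $X=(\mu-\lambda)^\sharp$ fixes $x$. Let $H=K_\mu$, and let $Y'$ be the component through $x$ of the slice at $\mu$. Since $T_xM=\mathfrak k/\mathfrak h\oplus T_xY'$, formula (4.1) becomes
$$d(x,X)=|X|^2-\tfrac12\mathrm{nTr}_{\mathfrak h}|X|+\tfrac12\mathrm{nTr}_{T_xY'}|X|.$$

Give $\mathfrak h$ the positive roots that are positive for $\mathfrak k$, with half sum $\rho_{\mathfrak h}$. Let $\lambda'$ be the component of $\lambda$ in $[\mathfrak h,\mathfrak h]^*$. As $\mu$ is central in $\mathfrak h^*$, we have $\mu-\lambda=\zeta-\lambda'$ with $\zeta$ central, and $\frac12\mathrm{nTr}_{\mathfrak h}|X|=(\rho_{\mathfrak h},\lambda')$. Hence
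$$d(x,X)=|\zeta|^2+(\lambda'-\rho_{\mathfrak h},\lambda')+\tfrac12\mathrm{nTr}_{T_xY'}|X|.$$
The weight $\lambda'-\rho_{\mathfrak h}$ is dominant for $[\mathfrak h,\mathfrak h]$, and $\lambda'$ is strictly dominant. So the three terms are non negative. If $x$ is essential they all vanish. Then $\lambda'=\rho_{\mathfrak h}$, $\mu=\lambda-\rho_{\mathfrak h}$, and $X=-\rho_{\mathfrak h}^\sharp$ acts trivially on $T_xY'$.

Each simple coroot of $\mathfrak h$ now takes the value $1$ on $\lambda$. A positive coroot of $\mathfrak k$ that is not simple takes a value at least $2$. So $H=H_I$ and $\mu=\mu_I$ for one of our sets $I$.

Finally, the Killing field $X_{Y'}$ vanishes to first order at $x$, so it vanishes on $Y'$. The elements of $[\mathfrak h,\mathfrak h]$ acting trivially on $Y'$ form an ideal. This ideal contains the regular element $X$, so it is all of $[\mathfrak h,\mathfrak h]$. Thus $x\in Y_I$. $\square$

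### 4.3 Proof of Theorems 1.1 and 1.3

Write $\mathfrak n=\mathfrak n_I\oplus W_I$, where $\mathfrak n_I$ comes from $\mathfrak h_I$ and $W_I\simeq\mathfrak k/\mathfrak h_I$. The spaces $W_I$ form a Hermitian $B$-bundle $W$ over $Y$. Define a Spin$^c$ bundle on $Y$ by
$$\mathcal S|_{Y_I}=\mathcal S_Y\otimes\textstyle\bigwedge W_I .$$
Its moment map is $\Phi-\rho+\rho_I$. So the map $\phi$ of Section 3 is $\Phi-\mu_I$ on $Y_I$, and its zero set is $Z$.

We define $\mathrm Q^{\rm spin}(M_\lambda)$ by Definition 3.2. Theorem 1.3 is then Lemma 3.3 together with Theorem 3.5, where we choose the neighborhood of $Z$ to be closed in $M$ and put $\widetilde M_\lambda=P/T$.

By Lemma 4.1 and Propositions 2.2 and 4.2,
$$\mathcal Q_\lambda(M)=\iota_*[M,E,\psi,\beta],\qquad[M,E,\psi,\beta]\in K_0^B(Z/T).$$
We compute the last class near $Z$, in the coordinates $(w,y)\mapsto e^wy$ given by $W$. There
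$$E=\mathcal S_Y\otimes\textstyle\bigwedge\mathfrak n_I^*\otimes\bigwedge W\otimes\bigwedge W^*.$$

On $Y_I$, the element $\Phi(y)$ is central in $\mathfrak h_I^*$ and has stabilizer $H_I$. We have
$$\Phi_{\mathfrak q}(e^wy)=[w,\Phi(y)]+O(|w|^2),$$
and the linear term multiplies each root space of $W_I$ by a non zero imaginary number. So, near $Z$, the straight line from $\Phi_{\mathfrak q}$ to $w$ has zeros only at $w=0$.

At the same time we move $\beta$ along the straight line to $\phi(y)^\sharp$. At $w=0$ these two maps differ by $\rho_I^\sharp$, which acts trivially on $Y_I$. So the vector field on $Y$ does not change, and by Lemma 3.1 the critical set near $Z$ is $Z$ throughout the homotopy. Proposition 2.3(ii) now gives
$$[M,E,\psi,\beta]=\big[\mathcal U,\ \mathcal S_Y\otimes\textstyle\bigwedge\mathfrak n_I^*,\ 0,\ \phi^\sharp\big].$$

The algebra $\mathfrak t\cap[\mathfrak h_I,\mathfrak h_I]$ acts trivially on $Y_I$. Both $\nu$ and $\phi$ vanish on it, so it also acts trivially on $\mathcal S_Y$. Its weights on $\bigwedge^j\mathfrak n_I^*$ are non zero for $j>0$. Hence only $\bigwedge^0\mathfrak n_I^*$ contributes sections of weight $\nu$, and the right side is $\mathrm Q^{\rm spin}(M_\lambda)$. $\square$

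**Proof of the corollaries.** For Corollary 1.4, push forward to a point. We obtain an equality in $R(G_\lambda)$. By Clifford theory, $\pi^\lambda$ is irreducible and $\operatorname{Hom}_G(\pi,\pi')=\operatorname{Hom}_{G_\lambda}(\pi^\lambda,\pi'^\lambda)$ for every representation $\pi'$ of $G$. The corollary follows.

For Corollary 1.5, take $\lambda=\rho$. Then $T$ acts trivially on the Hilbert spaces, and $G_\rho/T=\Gamma$. So Theorem 1.1 holds in $K_0^\Gamma(M/K)$, and we apply the assembly map of $\Gamma$. If the assembly map of $G$ is computed with a $K$-invariant cut-off function, the map $C^*G\to C^*\Gamma$ amounts to passing to $K$-invariant sections. These carry $\mathcal Q_\rho(M)$. $\square$

## 5. Non compact groups

For a proper cocompact action, $\mathrm{ind}^G(D)$ is the Fredholm index of $D^+$ on invariant sections. For unimodular $G$ it equals $\dim(\ker D^+)^G-\dim(\ker D^-)^G$. See [MZ] and Bunke's appendix to that paper.

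In Sections 5.1 and 5.2 we are in the setting of Theorem 1.2, with $\iota(X_M)\omega=-d\langle\Phi_L,X\rangle$.

### 5.1 Compactness of the identity component

**Proposition 5.1.** *If $M_0$ is not empty, then $G^0$ is compact.*

**Proof.** Let $C$ be the largest compact connected normal subgroup of $G^0$. It is normal in $G$. Suppose that $C\neq G^0$. The group $G^0/C$ has no non trivial compact connected normal subgroup. So either it is semisimple without compact factors, or its radical contains a non trivial closed vector subgroup $A$ which is normal in $G/C$.

*The semisimple case.* Here $\mathfrak g=\mathfrak c\oplus\mathfrak s$, where $\mathfrak s$ is a $G$-stable semisimple ideal of non compact type. Let $X(x)\in\mathfrak s$ be dual to $\Phi_L(x)|_{\mathfrak s}$ for the Killing form $\mathsf B$. The function $\mathsf B(X(x),X(x))$ is $G$-invariant, so it has a maximum at some point $x_0$. The maximum is positive, because $\Phi_L(M)$ contains a neighborhood of $0$.

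Put $X_0=X(x_0)$. At $x_0$, the differential of the function is $-2\iota((X_0)_M)\omega$. So $X_0$ lies in the Lie algebra of the compact group $G_{x_0}$. This gives $\mathsf B(X_0,X_0)\le0$, a contradiction.

*The case of a vector subgroup.* We first reduce by $C$. The zero level of the moment map of $C$ is not empty. By cocompactness, it has finitely many isomorphism types of $C$-stabilizers. Consider the points of this level whose stabilizer has the largest dimension and, among those, the largest number of components. They form a closed $G$-invariant set, which is locally a single orbit type stratum. By [SL], its quotient by $C$ is a union of symplectic manifolds.

Let $M'$ be the $G$-orbit of one component of this quotient. The unimodular group $G'=G/C$ acts on $(M',\omega')$ properly and cocompactly, with an equivariant moment map $\Phi'$.

The group $A$ acts freely on $M'$. Let $\vartheta$ be a $G'$-equivariant connection form for this action, and put $\alpha=\langle\Phi',\vartheta\rangle$. This one-form is $G'$-invariant. For $X$ in the Lie algebra of $A$, we have $\iota(X_{M'})(\omega'-d\alpha)=0$. So $(\omega'-d\alpha)^n=0$, where $2n=\dim M'$. It follows that $\omega'^n=d\gamma$ for a $G'$-invariant form $\gamma$.

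Let $\chi\ge0$ be compactly supported, with $\int_{G'}\chi(gx)\,dg=1$. Using the invariance of $\gamma$ and unimodularity, we get
$$0<\int\chi\,\omega'^n=-\int d\chi\wedge\gamma=-\int\chi\ d\Big(\int_{G'}g^*\chi\,dg\Big)\wedge\gamma=0 .$$
This is again a contradiction. $\square$

### 5.2 The Hamiltonian case

Let $K=G^0$ be compact, and put $\Gamma=G/K$. Let $\mathcal S=\bigwedge TM\otimes L$, for an invariant compatible almost complex structure, and let $P=\Phi_L^{-1}(0)$. Then $P/K$ is a prequantized symplectic $\Gamma$-orbifold.

**Proposition 5.2.** *We have $\mathcal Q_\rho(M)=\iota_*[P/K]$ in $K_0^\Gamma(M/K)$.*

**Proof.** We use Lemma 4.1 with $\nu=0$. We define $\psi$ by $(\Phi_L)_{\mathfrak q}$ and take $\beta=(\Phi_L)_{\mathfrak t}^\sharp$.

Let $x$ be critical, with $\xi=\Phi_L(x)\in\mathfrak t^*$ and $X=\xi^\sharp$. If $v_k$ are the weights of $X$ on $T_xM$, then
$$d(x,X)=|\xi|^2+\sum_k\max(v_k,0)-\sum_{\alpha>0}\max(\langle\alpha,X\rangle,0).$$
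On the subspace $\mathfrak k_\xi^\perp\cdot x$, the symplectic form is $\langle\xi,[\cdot,\cdot]\rangle$. It is non degenerate and compatible with the complex structure $\operatorname{ad}X/|\operatorname{ad}X|$. The weights of a symplectic representation do not depend on the compatible invariant complex structure. So every positive value $\langle\alpha,X\rangle$ of a root occurs among the $v_k$, with its multiplicity. Hence $d(x,X)\ge|\xi|^2$, and the essential points lie in $P$.

Near $P$, the map $\Phi_L$ is a submersion and $K$ acts locally freely. Take $(\Phi_L)_{\mathfrak q}$ as normal coordinate $w\in\mathfrak n$ to its zero set, and deform $\beta$ to the pull-back of its restriction to that set. Proposition 2.3(ii) and then Lemma 3.3 identify our class with $[P/T]$. The spinor bundle $\mathcal S'$ of $P/T$ is determined by
$$\mathcal S|_P=\mathcal S'\otimes\textstyle\bigwedge\mathfrak n\otimes\bigwedge\mathfrak t_{\mathbb C}.$$

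On the other hand, $TM|_P=T(P/K)\oplus\mathfrak k_{\mathbb C}$ as symplectic bundles, with the convention of Section 3.1. We may choose the almost complex structure to respect this splitting. As graded Clifford modules,
$$\textstyle\bigwedge\mathfrak k_{\mathbb C}=\bigwedge\mathfrak t_{\mathbb C}\otimes\bigwedge\mathfrak n\otimes\bigwedge\mathfrak n^*,$$
where the normal copy of $\mathfrak q$ acts on $\bigwedge\mathfrak n$ and the orbital copy acts on $\bigwedge\mathfrak n^*$.

So $\mathcal S'$ is the spinor bundle of $P/K$ tensored with the Dolbeault bundle of the fibres $K/T$ of $P/T\to P/K$. The homotopy $D^h+t^rQ$ of Proposition 2.3(i), with $\beta=0$, shows that $[P/T]$ pushes forward to $[P/K]$. $\square$

Applying $\mathrm{ind}^\Gamma$ gives $\mathrm{ind}^G(D_M^L)=\mathrm{index}(D_{M_0}^{L_0})$. With Proposition 5.1, this proves the positive statements of Theorem 1.2.

### 5.3 Spin$^c$ manifolds and general Lie groups

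Let any Lie group $G$ act properly and cocompactly on $(M,\mathcal S)$. Let $K$ be a maximal compact subgroup of $G^0$, let $G_1$ be its normalizer in $G$, and put $\mathfrak p=\mathfrak g/\mathfrak g_1$.

**Lemma 5.3.** *There is a $G_1$-invariant submanifold $N$ with $M=G\times_{G_1}N$.*

**Proof.** We use the following facts about a Lie group with finitely many components [Ab]. Every compact subgroup lies in a maximal one, the maximal ones are conjugate, and every compact subgroup has a contractible fixed set in the quotient by a maximal one. In particular $G=G^0G_1$.

Let $H\subset G$ be compact, and put $G'=HG^0$. After conjugation, $H$ lies in a maximal compact subgroup $K'$ of $G'$ with $K'\cap G^0=K$. The group $G_1'=G'\cap G_1$ has finitely many components, since $(G^0\cap G_1)/K=(G^0/K)^K$ is connected. It has $K'$ as a maximal compact subgroup.

The bundle $G'/K'\to G/G_1$ has fibre $G_1'/K'$. On $H$-fixed sets it therefore induces a bundle with contractible total space and contractible fibres. So $(G/G_1)^H$ is contractible.

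Now $M$ is a $G$-CW complex with compact stabilizers [Il]. Induction on cells gives an equivariant map $M\to G/G_1$, which can be smoothed equivariantly on slices. We take $N$ to be the fibre over the base point. $\square$

Assume that $\mathfrak p$ has even dimension and that $G_1\to GL(\mathfrak p)$ lifts to the spin double cover of $GL^+(\mathfrak p)$. A family of inner products on $\mathfrak p$ that is constant along $K$-orbits defines a graded spinor bundle $\Delta$ on $N/K$. The relation $\mathcal S|_N=\mathcal S_N\otimes\Delta$ makes $N$ a Spin$^c$ manifold, to which Theorem 1.1 applies. Let $\Delta_\lambda$ be the graded bundle of highest weight vectors of weight $\lambda-\rho$ in $\Delta^*$.

**Theorem 5.4.** *We have*
$$\mathrm{ind}^G(M,\mathcal S)=\sum_\lambda\mathrm{ind}^{(G_1)_\lambda}\big(\widetilde N_\lambda,\ \mathcal S_0\otimes p^*\Delta_\lambda^*\big).$$
*The sum is finite. It runs over representatives of the $G_1$-orbits of those $\pi_\lambda$ which occur in $\Delta^*$.*

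**Proof.** Choose the metric so that the normal bundle of $N$ is tangent to the $G$-orbits. Restriction identifies the $G$-invariant sections of $\mathcal S$ with the $G_1$-invariant sections of $\mathcal S_N\otimes\Delta$. Normal derivatives have order zero on these sections, so the two invariant indices are equal.

The $K$-invariant sections of $\mathcal S_N\otimes\Delta$ decompose as the sum over $\lambda$ of the multiplicity spaces of $\pi_\lambda$ twisted by $\Delta_\lambda^*$. The group $G_1/K$ permutes these finitely many summands, with stabilizers $(G_1)_\lambda/T$. So the index is the sum, over orbit representatives, of the invariant indices of the classes $\mathcal Q_\lambda(N)$ twisted by $\Delta_\lambda^*$. Now apply Theorems 1.1 and 1.3. $\square$

## 6. Examples

### 6.1 The nearby reduced spaces may give the wrong answer

Let $M=\mathbb C/\mathbb Z[i]$ and $\mathcal S=\bigwedge TM$. Let $G=O(2)$ be generated by the real translations and by $z\mapsto-z$, and let $K=G^0$. The equivariant index is
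$$H^{0,0}(M)-H^{0,1}(M)=1-\mathrm{sgn},$$
where $\mathrm{sgn}$ is the non trivial character of $G/K$. The circle $K$ acts trivially on it.

For the flat connection, $\Phi=0$. All reduced spaces at non zero levels are empty, so moving the level would give $0$.

The equivariant map $\Psi(z)=\sin(2\pi\operatorname{Im}z)$ is a desingularization over $V=M$. Its reduced space consists of two points with opposite orientations. They contribute $1$ and $-\mathrm{sgn}$, in agreement with Corollary 1.4.

### 6.2 The Hochs–Landsman conjecture fails for an empty reduced space

Let $G=PSL_2(\mathbb R)$ act on the hyperbolic disc $M$, and let $L$ be the canonical bundle. It is positive, and it prequantizes an invariant Kähler form. The stabilizer of a point acts non trivially on the fibre of $L$, so $\Phi_L$ never vanishes. Thus $0$ is a regular value and $M_0$ is empty.

The bundle $L$ has no non zero invariant section. The invariant sections of $\bigwedge^{0,1}\otimes L$ are the multiples of the area form. Hence
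$$\mathrm{ind}^G(D_M^L)=-1\neq0 .$$
This value can also be read from the formula of [HS2]. All the hypotheses of [HL, Conjecture 1.1] are satisfied, so the conjecture is false as stated there. By Theorem 1.2, it can fail only when $M_0$ is empty and $G^0$ is not compact.

## References

[Ab] H. Abels, *Parallelizability of proper actions, global K-slices and maximal compact subgroups*, Math. Ann. 212 (1974).

[AS] M. F. Atiyah, I. M. Singer, *The index of elliptic operators I*, Ann. of Math. 87 (1968).

[Br] M. Braverman, *Index theorem for equivariant Dirac operators on noncompact manifolds*, K-Theory 27 (2002).

[HK] N. Higson, G. Kasparov, *E-theory and KK-theory for groups which act properly and isometrically on Hilbert space*, Invent. Math. 144 (2001).

[HL] P. Hochs, N. P. Landsman, *The Guillemin–Sternberg conjecture for noncompact groups and spaces*, arXiv:math-ph/0512022.

[HM] P. Hochs, V. Mathai, *Quantising proper actions on Spin$^c$-manifolds*, arXiv:1408.0085.

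[HS1] P. Hochs, Y. Song, *Equivariant indices of Spin$^c$-Dirac operators for proper moment maps*, Duke Math. J. 166 (2017).

[HS2] P. Hochs, Y. Song, *An equivariant index for proper actions III: the invariant and discrete series indices*, arXiv:1412.5348.

[Il] S. Illman, *Existence and uniqueness of equivariant triangulations of smooth proper G-manifolds with some applications to equivariant Whitehead torsion*, J. Reine Angew. Math. 524 (2000).

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[KS] G. Kasparov, G. Skandalis, *Groups acting properly on "bolic" spaces and the Novikov conjecture*, Ann. of Math. 158 (2003).

[Me] E. Meinrenken, *Symplectic surgery and the Spin$^c$-Dirac operator*, Adv. Math. 134 (1998).

[MS] E. Meinrenken, R. Sjamaar, *Singular reduction and quantization*, Topology 38 (1999).

[MZ] V. Mathai, W. Zhang, *Geometric quantization for proper actions*, with an appendix by U. Bunke, Adv. Math. 225 (2010).

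[PV] P.-E. Paradan, M. Vergne, *Equivariant Dirac operators and differentiable geometric invariant theory*, arXiv:1411.7772.

[Ro] R. Rodsphon, *A KK-theoretic perspective on quantization commutes with reduction*, arXiv:2011.00643.

[SL] R. Sjamaar, E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. 134 (1991).

[So] Y. Song, *A K-homological approach to the quantization commutes with reduction problem*, arXiv:1404.4840.

[TZ] Y. Tian, W. Zhang, *An analytic proof of the geometric quantization conjecture of Guillemin–Sternberg*, Invent. Math. 132 (1998).

[Zh] W. Zhang, *Symplectic reduction and family quantization*, Int. Math. Res. Not. (1999).
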